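\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\clos}{clos}
\newcommand{\Ter}{Tere\v{s}\v{c}\'ak}
\newcommand{\Pol}{Pol\'a\v{c}ik}

\begin{document}

\begin{center}
{\large\bf AN ELEMENTARY PROOF OF HIRSCH'S THEOREM ON\\
CHAIN TRANSITIVE SETS OF STRONGLY MONOTONE SYSTEMS}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
{\footnotesize\noindent
{\bf Abstract.} Hirsch proved that a compact, internally chain transitive
set of a smooth strongly monotone map is either unordered or a cycle of
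totally ordered $C^1$ arcs of periodic points, and that it is unordered if
the map is real analytic and dissipative. His proof rests on \Ter's generic
convergence theorem and Mierczy\'nski's theory of p-arcs. We give a short,
self-contained proof that uses neither. Its tools are a trapping argument and
one linear estimate. The theorem for semiflows follows from the one for
maps.\par}

\smallskip
\noindent{\bf AMS subject classification:} 37C65

\section{Introduction}

Let $E\ne\{0\}$ be a real Banach space, ordered by a closed convex cone $E^+$
with $E^+\cap(-E^+)=\{0\}$ and $\Int E^+\neq\emptyset$. We reprove the two
main results of Hirsch \cite{Hi99}. They appear below as Theorem
\ref{th:main}, for maps, and Theorem \ref{th:semi}, for semiflows.

\paragraph{Notation and terminology.}
The relations $x\le y$, $x<y$ and $x\ll y$ mean that $y-x$ belongs to $E^+$,
$E^+\setminus\{0\}$ and $\Int E^+$ respectively, and
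$[x,y]=\{z:x\le z\le y\}$. Two points are {\em related} if $x<y$ or $y<x$,
and {\em comparable} if they are related or equal. A set with no two related
points is {\em unordered}. A linear operator $L$ is {\em strongly positive}
if $Lu\gg0$ for all $u>0$. For a map $S$, the omega limit set of $x$ is
$\omega(x)$, and the {\em $m$-periodic} points are the fixed points of $S^m$.

We assume the following part of Hypothesis 1.1 of \cite{Hi99}.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{description}
\item[(i)] $X\subset E$ is open, and $S:X\to X$ is $C^1$.
\item[(ii)] For $p,q\in X$, the interval $[p,q]$ lies in $X$ and $S([p,q])$
is relatively compact in $X$.
\item[(iii)] Every derivative $DS(x)$ is compact and strongly positive.
\end{description}
\end{hypothesis}

\noindent
Integration along segments shows that $S$ is {\em strongly monotone}: $x<y$
implies $Sx\ll Sy$.

\paragraph{The main theorem for maps.}
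An {\em attractor} for a continuous self-map $f$ of a metric space is a
nonempty compact\footnote{In \cite{Hi99} compactness of attractors is stated
for semiflows and used tacitly for maps. Without it the identity map of $\R$
would be analytic and dissipative.} set $A=f(A)$ having a neighborhood on
which $\dist(f^nx,A)\to0$ uniformly. The map is {\em dissipative} if some
attractor contains every omega limit set. A compact set $K=S(K)$ is
{\em attractor-free} if $S|K$ has no attractor other than $K$. This is the
same as chain transitivity of $S|K$ (Conley \cite{Co78}), but we shall not
use chains. A {\em stationary p-arc} for $S^d$ is a set of $d$-periodic
points of the form $h([0,1])$, where $h$ is $C^1$ and $h'(t)\gg0$ for
all $t$.

\begin{theorem}[Hirsch]\label{th:main}
Under Hypothesis \ref{hyp}, an attractor-free set $K\subset X$ satisfies one
of the following:
\begin{description}
\item[(a)] $K$ is unordered;
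\item[(b)] $K$ is a disjoint union $J\cup S(J)\cup\dots\cup S^{d-1}(J)$, where
$d\ge1$ and $J$ is a stationary p-arc for $S^d$.
\end{description}
In case {\rm(b)}, $d$ divides every $m\ge 1$ such that $\omega(x)$ is an
$m$-periodic orbit for a dense set of $x\in X$. Case {\rm(b)} does not occur
if $S$ is real analytic and dissipative.
\end{theorem}

Theorem 1.3 of \cite{Hi99} is phrased in terms of the {\em generic asymptotic
period}, the least $m$ such that $\omega(x)$ is an $m$-periodic orbit for an
open dense set of $x$. Since $d$ divides this $m$, case (b) gives the
conclusion stated there: $J$ is a stationary p-arc for $S^m$ and
$K=\bigcup_{0\le i<m}S^i(J)$. We never need to know that such an $m$ exists.

\paragraph{The main theorem for semiflows.}
Let $\mathbf S=\{S_t\}_{t\ge0}$ be a semiflow in $X$, jointly continuous in
$(t,x)$. Attractors, dissipativity and attractor-free sets are defined as
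above, with $S_t(A)=A$ required for all $t$ and with $t\to\infty$ in place of
$n\to\infty$.

\begin{theorem}[Hirsch]\label{th:semi}
Suppose every $S_t$ with $t>0$ satisfies Hypothesis \ref{hyp}. Then an
attractor-free set for $\mathbf S$ is either unordered or a stationary p-arc
for every $S_t$. It is unordered if $\mathbf S$ is dissipative and the maps
$S_t$ are real analytic.
\end{theorem}

\paragraph{Earlier work and the plan of the proof.}
The proof in \cite{Hi99}, the only one we know of, starts from the generic
convergence theorem of \Ter\ \cite{Te94}; see Wang \& Yao \cite{WY20,WY21}
for later proofs of generic convergence. It then uses three results of
Mierczy\'nski \cite{Mi94}: on nonmonotone convergence, on the existence of
p-arcs, and on invariant hypersurfaces along them. The cases $m=1$ and $m>1$
are treated separately. The analytic case is quoted from Jiang \& Yu
\cite{JY96}, and semiflows require a theorem of Smith \& Thieme \cite{ST91}.

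None of these results is used here, nor is the Krein--Rutman theorem. Beyond
calculus and compactness we need only the Hahn--Banach theorem, the Fredholm
alternative, and the $C^1$ and analytic inverse function theorems.

The idea is to compare each orbit with its own time shift. An orbit lying
between two points of $K$ is unordered (Lemma \ref{lem:trap}), and the
difference of two nearby unrelated orbits shrinks relative to positive
tangent vectors (Corollary \ref{cor:contr}). So where positive vectors grow
slowly, the steps of an orbit under a suitable iterate decay geometrically.
Used once, this produces a periodic point in $K$. Used again, it produces an
attractor of periodic points, which must be all of $K$. The arcs are then the
components of $K$.

Several ingredients have antecedents. Lemma \ref{lem:trap} adapts the
trapping arguments of \cite[Propositions 2.10, 3.2 and Section 5]{Hi99}, the
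last of which is credited there to Bena\"{\i}m and Hirsch. Lemma
\ref{lem:lin} is a weak form of exponential separation (Ruelle \cite{Ru79},
\Pol\ \& \Ter\ \cite{PT93}); we prove it directly, without invariant bundles.
That separation forces slowly expanding orbits to approach cycles was
discovered by \Pol\ \& \Ter\ \cite{PT91}, and averaged derivatives serve the
same purpose for $C^1$ maps in \cite{Te94,WY20,WY21}. The choice of times in
Lemma \ref{lem:per} is a simple case of an idea of Pliss \cite{Pl72}. Lemma
\ref{lem:curve} is the usual Lyapunov--Schmidt reduction.

\section{Preliminaries}

\paragraph{Trapping.}
Let $K$ be a nonempty attractor-free set, and put
\[
Q=\bigcup_{x,y\in K}[x,y],\qquad C=\clos S(Q).
\]
Then $Q\subset X$, $S(Q)\subset Q$, and $Q$ is closed because $K$ is compact.
Cover $K$ by the interiors of finitely many intervals $[p_i,q_i]$ with
$p_i,q_i\in X$. Then $Q\subset\bigcup_{i,j}[p_i,q_j]$, so $C$ is compact.
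Also $K\subset C\subset Q$ and $S(C)\subset C$.

\begin{lemma}\label{lem:power}
If $A$ is an attractor for $S^n|K$, then $K=\bigcup_{0\le i<n}S^i(A)$.
\end{lemma}

\begin{proof}
The union is compact and $S$ maps it onto itself. Let $W$ be an open
neighborhood of $A$ in $K$ that is attracted uniformly to $A$ under $S^n$.
The open set $\bigcup_{0\le j<n}(S|K)^{-j}(W)$ contains the union, and is
attracted to it uniformly under $S$ because $S|K$ is uniformly continuous.
So the union is an attractor for $S|K$.
\end{proof}

\begin{lemma}\label{lem:trap}
If $z\in Q$ is comparable to $S^nz$ for some $n\ge1$, then $S^nz=z\in K$.
Thus every orbit in $Q$ is unordered, and every periodic point in $Q$ lies
in $K$.
\end{lemma}

\begin{proof}
By symmetry assume $S^nz\ge z$, and suppose the conclusion fails. The set
$N=\{x\in K:x\ge z\}$ is compact and nonempty. For $x\in N$ we have
$S^nx\ge S^nz\ge z$, and $S^nx=z$ would give $S^nz=z\in K$. Hence $S^nx>z$,
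and $S^{2n}x\gg z$. So $S^{2n}$ maps $N$ into its interior relative to $K$,
which makes $A=\bigcap_{j\ge1}S^{2nj}(N)$ an attractor for $S^{2n}|K$. All
its points are $\gg z$.

Some point of $K$ is $\le z$. By Lemma \ref{lem:power} it has the form $S^ix$
with $x\in A$, so $z\ge S^ix\gg S^iz$. Iteration gives
$z\gg S^{in}z\ge z$, which is absurd.
\end{proof}

\paragraph{Contraction of unrelated differences.}
Fix $e\gg0$ so large that $[-e,e]$ contains the closed unit ball, and define
\[
\mu(u)=\max\{t\in\R:te\le u\}\qquad(u\in E).
\]
This function is positively homogeneous, and $|\mu(u)-\mu(v)|\le\|u-v\|$.
Moreover $\mu(u)\ge0$ if and only if $u\ge0$, and $\mu(u)>0$ if and only if
$u\gg0$.

\begin{lemma}\label{lem:lin}
Let $\mathcal L$ be a nonempty norm-compact set of compact, strongly positive
operators. There is $k\ge1$ such that
\[
\|Pw\|\le\tfrac18\,\mu(Pe)\,\|w\|
\]
whenever $P$ is a product of $k$ members of $\mathcal L$ and $Pw$ is
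unrelated to $0$.
\end{lemma}

\begin{proof}
Let $M$ range over the products of two members of $\mathcal L$, and put
$c=\min_M\mu(Me)>0$. The closure $Z$ of
$\{Lu:L\in\mathcal L,\ u\ge0,\ \|u\|\le1\}$ is a compact subset of $E^+$. So
$\mathcal LZ$ is a compact subset of $\{0\}\cup\Int E^+$, and $\|z\|/\mu(z)$
is bounded on the part of $\mathcal LZ$ where $\|z\|\ge c/2$. Hence there is
$B\ge\|e\|$ such that, for all $M$,
\begin{equation}\label{eq:B}
\|Mu\|\le\tfrac c2\|u\|+B\mu(Mu)\qquad(u\ge0).
\end{equation}

Take such products $M_1,\dots,M_j$ and a unit vector $w$, and for
$0\le n\le j$ put
\[
v_n=M_n\cdots M_1e,\qquad w_n=M_n\cdots M_1w,\qquad\mu_n=\mu(v_n).
\]
Then $\mu_0=1$ and $\mu_{n+1}\ge c\mu_n$, so \eqref{eq:B} gives
$\|v_n\|\le2B\mu_n$ by induction. Let $\beta_n$ be the least number with
$w_n\le\beta_nv_n$, and put
\[
u_n=\beta_nv_n-w_n,\qquad s_n=\|u_n\|/\mu_n.
\]
Then $1\ge\beta_0\ge\beta_1\ge\cdots$, and $\mu(u_n)=0$ by minimality.

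Suppose $w_j$ is unrelated to $0$. Then so is every $w_n$. This gives
$\beta_n\ge0$ and $\mu(w_n)\le0$, whence
$\beta_n\mu_n=\mu(w_n+u_n)\le\|u_n\|$. Thus
\begin{equation}\label{eq:beta}
0\le\beta_n\le s_n.
\end{equation}
The vector $M_{n+1}u_n-u_{n+1}=(\beta_n-\beta_{n+1})v_{n+1}$ has norm
$\Delta\le2B(\beta_n-\beta_{n+1})\mu_{n+1}$. Since $\mu(u_{n+1})=0$, we have
$\mu(M_{n+1}u_n)\le\Delta$, and \eqref{eq:B} yields
$\|u_{n+1}\|\le\frac c2\|u_n\|+(B+1)\Delta$. Divide by $\mu_{n+1}$ and set
$H=2B(B+1)$:
\[
s_{n+1}\le\tfrac12s_n+H(\beta_n-\beta_{n+1}).
\]
By this and \eqref{eq:beta}, the numbers $\phi_n=s_n+H\beta_n$ satisfy
\[
\phi_{n+1}\le\phi_n-\tfrac12s_n\le\theta\phi_n,
\qquad\theta=1-\frac1{2(1+H)}.
\]
Finally $\|w_j\|\le(s_j+2B\beta_j)\mu_j\le\phi_j\mu_j$ and
$\phi_0\le1+B+H$. So we may take $k=2j$, where
$\theta^j(1+B+H)\le\frac18$.
\end{proof}

\begin{corollary}\label{cor:contr}
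There are an iterate $T=S^k$ and a number $\delta>0$ with the following
property, where $\lambda(x)=\mu(DT(x)e)$. If $x,y\in C$, $\|x-y\|\le\delta$,
and $Tx,Ty$ are unrelated, then
\[
\|Tx-Ty\|\le\tfrac14\lambda(x)\|x-y\|.
\]
\end{corollary}

\begin{proof}
Choose $\delta_0>0$ such that $X$ contains the closed
$\delta_0$-neighborhood of $C$. The operators
\[
L(x,y)=\int_0^1DS(x+t(y-x))\,dt\qquad(x,y\in C,\ \|x-y\|\le\delta_0)
\]
are compact and strongly positive, and form a norm-compact set. Take $k$ from
Lemma \ref{lem:lin}. For nearby $x,y\in C$ we have $Tx-Ty=P(x,y)(x-y)$, where
\[
P(x,y)=L(S^{k-1}x,S^{k-1}y)\cdots L(x,y).
\]
Now $P$ is continuous, $P(x,x)=DT(x)$, and $\lambda$ is continuous and
positive. By compactness there is $\delta>0$ such that $P(x,y)$ is defined
and $\mu(P(x,y)e)\le2\lambda(x)$ whenever $\|x-y\|\le\delta$. Apply Lemma
\ref{lem:lin} with $w=x-y$.
\end{proof}

\paragraph{Curves through fixed points.}
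By the Hahn--Banach theorem, fix a continuous linear functional $\ell$ that
is positive on $\Int E^+$. For $d\ge1$ let $Y_d$ be the set of $p\in X$ such
that every neighborhood of $p$ contains two related $d$-periodic points. It
is closed in $X$ and consists of $d$-periodic points.

\begin{lemma}\label{lem:curve}
Let $p\in Y_d$. There are an open interval $I\ni\ell(p)$ and a $C^1$ map
$h:I\to X$, with $\ell(h(t))=t$ and $h'(t)\gg0$, such that $x=h(\ell(x))$ for
every $d$-periodic point $x$ near $p$. If $S$ is real analytic, so is $h$.
\end{lemma}

\begin{proof}
Put $L=DS^d(p)$, and take $d$-periodic points $x_j<y_j$ tending to $p$. The
unit vectors $v_j=(y_j-x_j)/\|y_j-x_j\|$ satisfy $v_j-Lv_j\to0$, because $S$
is $C^1$. As $L$ is compact, a subsequence converges to some $v>0$, and
$v=Lv\gg0$. If $Lw=w$ and $\beta$ is the least number with $w\le\beta v$,
then $\beta v-w$ is a boundary point of $E^+$ fixed by $L$, hence is $0$. So
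$L-\mathrm{id}$ has kernel $\R v$. By the Fredholm alternative its range has
codimension one; choose $u$ outside the range.

Since $\ell(v)>0$, the map
\[
\Phi:X\times\R\to E\times\R,\qquad\Phi(x,s)=(S^dx-x+su,\ \ell(x))
\]
has invertible derivative at $(p,0)$. It therefore has a $C^1$ local inverse,
which is analytic if $S$ is. Let $h(t)$ be the first component of
$\Phi^{-1}(0,t)$. Then $h'(\ell(p))=v/\ell(v)\gg0$, and
$\Phi(x,0)=(0,\ell(x))$ for $d$-periodic $x$. So $h$ has the required
properties on a small interval $I$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Suppose $K$ contains two related points. Applying $S$ to them, we get
$a\ll b$ in $K$. With $T,\delta,\lambda$ as in Corollary \ref{cor:contr}, put
$\lambda_n(x)=\prod_{0\le j<n}\lambda(T^jx)$. The chain rule gives
\begin{equation}\label{eq:chain}
DT^n(x)e\ge\lambda_n(x)e\qquad(x\in X).
\end{equation}

\begin{lemma}\label{lem:per}
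For some $r\ge1$ the compact set
$G=\{p\in K:T^rp=p,\ \lambda_r(p)\le2^r\}$ is nonempty.
\end{lemma}

\begin{proof}
Choose $\tau>0$ with $a+\tau e\le b$. Integrating \eqref{eq:chain}, we find
\[
\int_0^\tau\lambda_n(a+te)\,dt\le\mu\bigl(T^n(a+\tau e)-T^na\bigr)\le\diam C
\qquad(n\ge1).
\]
Thus $\sum_n2^{-n}\lambda_n(a+te)$ is integrable over $[0,\tau]$, and there
is $y\in[a,b]$ for which the positive numbers $c_n=2^{-n}\lambda_n(y)$ tend
to $0$. Each tail of this sequence has a largest term. So infinitely many
$i\ge1$ satisfy $c_{i+n}\le c_i$, that is, $\lambda_n(T^iy)\le2^n$, for all
$n\ge0$. As $C$ is compact, two such indices $i<i+r$ satisfy
$\|T^iy-T^{i+r}y\|\le\delta$.

Put $x=T^iy$. Its orbit is unordered by Lemma \ref{lem:trap}, so Corollary
\ref{cor:contr} gives, by induction on $n$,
\[
\|T^nx-T^{n+r}x\|\le4^{-n}\lambda_n(x)\,\delta\le2^{-n}\delta.
\]
Hence $T^{nr}x$ converges to a point $p=T^rp\in C$, and $p\in K$ by Lemma
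\ref{lem:trap}. Since $\lambda_r(T^{nr}x)\to\lambda_r(p)$, taking geometric
means gives $\lambda_r(p)=\lim_n\lambda_{nr}(x)^{1/n}\le2^r$.
\end{proof}

Fix this $r$ and put $R=T^r=S^{kr}$. By uniform continuity there is $\eta>0$
such that, if $x,y\in K$ satisfy $\dist(x,G)<\eta$ and $\|x-y\|<\eta$, then
$\lambda_r(x)\le3^r$ and $\|T^jx-T^jy\|\le\delta$ for $0\le j<r$. If $Rx,Ry$
are unrelated, so are $T^jx,T^jy$ for $j\le r$. For such $x,y$, therefore,
$r$ applications of Corollary \ref{cor:contr} give
\begin{equation}\label{eq:R}
\|Rx-Ry\|\le\tfrac34\|x-y\|\quad\text{unless $Rx$ and $Ry$ are related.}
\end{equation}
In particular:
\begin{equation}\label{eq:comp}
\text{if $p\in G$, $q=Rq\in K$ and $\|p-q\|<\eta$, then $q$ is comparable
to $p$.}
\end{equation}

\begin{lemma}\label{lem:all}
$K=\bigcup_{0\le i<kr}S^i(G)$. Hence $R$ is the identity on $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:power} it is enough to show that $G$ is an attractor for
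$R|K$. Consider its neighborhood
\[
U=\{x\in K:\dist(x,G)+4\|Rx-x\|<\eta\}.
\]
For $x\in U$, Lemma \ref{lem:trap} and \eqref{eq:R} give
$\|R^2x-Rx\|\le\frac34\|Rx-x\|$, and hence $Rx\in U$. So $R^nx$ converges,
uniformly for $x\in U$, to a point $q=Rq\in K$ with $\|q-x\|\le4\|Rx-x\|$.
Thus $\|p-q\|<\eta$ for some $p\in G$.

It remains to show that $q\in G$. If not, then $\lambda_r(q)>1$, so
$DR(q)e\gg e$ by \eqref{eq:chain}. Also $q\ll p$ or $p\ll q$, by
\eqref{eq:comp} and strong monotonicity. Take $t>0$ small. In the first case
$z=q+te$ lies in $[q,p]$ and $Rz\gg z$. In the second, $z=q-te$ lies in
$[p,q]$ and $Rz\ll z$. Both contradict Lemma \ref{lem:trap}.
\end{proof}

Consequently $S|K$ is a homeomorphism of $K$, and $x<y$ implies $x\ll y$ for
$x,y\in K$.

\begin{lemma}\label{lem:comp}
The component in $K$ of a point $p$ is the set $J(p)$ of points of $K$
comparable to $p$. Moreover $K=\bigcup_{i\ge0}S^i(J(p))$.
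\end{lemma}

\begin{proof}
We use the relative topology of $K$. The set $J(p)$ is closed, and
$J(p)\setminus\{p\}$ is open. Also $J(p)$ is a neighborhood of $p$: this is
\eqref{eq:comp} when $p\in G$, and it follows for all $p$ by applying the
homeomorphisms $S^i|K$. So $J(p)$ is clopen.

Every nonempty clopen set is an attractor for the identity map $R|K$. By
Lemma \ref{lem:power} its iterates cover $K$, and so it meets the periodic
orbit of $p$. This proves the last assertion. It also shows that $J(p)$ is
connected: a nonempty clopen subset of $J(p)$ omitting $p$ would contain an
iterate of $p$ related to $p$, contrary to Lemma \ref{lem:trap}. A connected
clopen set is a component.
\end{proof}

\paragraph{The arcs.}
By Lemma \ref{lem:comp}, the component $J=J(a)$ is totally ordered and
contains $b$. Let $d\ge1$ be least with $S^d(J)=J$. Then $K$ is the disjoint
union of the components $J,\dots,S^{d-1}(J)$. Each $x\in J$ is comparable to
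$S^dx$, so $S^dx=x$ by Lemma \ref{lem:trap}. Thus every point of $K$ has
least period $d$.

The functional $\ell$ is injective on $J$, so it maps $J$ homeomorphically
onto a nondegenerate compact interval. Since $J$ has no isolated points,
$J\subset Y_d$. Hence $(\ell|J)^{-1}$ agrees locally with the maps $h$ of
Lemma \ref{lem:curve}, so it is $C^1$ with derivative $\gg0$, endpoints
included. Therefore $J$ is a stationary p-arc for $S^d$, and (b) holds.

\paragraph{The period.}
Let $m$ be as in the theorem. Since $[a,b]$ has interior points, it contains
a point $x$ for which $\omega(x)$ is an $m$-periodic orbit. This orbit lies
in $Q$, hence in $K$ by Lemma \ref{lem:trap}. So $d$ divides $m$.

\paragraph{The analytic case.}
Suppose in addition that $S$ is real analytic and dissipative. The nonempty
closed set $Y_d$ lies in an attractor, so it is compact. Let $p$ maximize
$\ell$ on $Y_d$, and take $h:I\to X$ from Lemma \ref{lem:curve}. As $p$ is
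not isolated among the $d$-periodic points, $\ell(p)$ is a nonisolated zero
of the analytic function $S^d(h(t))-h(t)$, which therefore vanishes on $I$.
Since $h'\gg0$, it follows that $h(I)\subset Y_d$. But $\ell(h(t))=t$ takes
values greater than $\ell(p)$, a contradiction. So under these assumptions
$K$ is unordered. \qed

\section{Proof of the theorem on semiflows}

Let $K$ be attractor-free for $\mathbf S$, and fix $\tau>0$. We first check
the known fact that $K$ is attractor-free for $S_\tau$. Let $A$ be an
attractor for $S_\tau|K$, attracting its neighborhood $W\subset K$ uniformly.
For small $t\ge0$ the set $S_t(A)$ lies in $W$, and $S_\tau$ maps it onto
itself; hence $S_t(A)\subset A$. The semigroup law extends this to all
$t\ge0$, and then $A=S_t(S_{n\tau-t}(A))\subset S_t(A)$ for $n\tau\ge t$. So
$A$ is invariant under $\mathbf S$. By uniform continuity of the semiflow on
$[0,\tau]\times K$, it attracts $W$ uniformly as $t\to\infty$. Thus $A=K$.

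Suppose $K$ is not unordered. By Theorem \ref{th:main} it consists of $d$
disjoint arcs, cyclically permuted by $S_\tau$. The trajectory of a point
$x\in K$ joins $x$ to $S_\tau x$ within $K$, so $d=1$. Hence $K$ is a
stationary p-arc for $S_\tau$, and $\tau$ was arbitrary. If $\mathbf S$ is
dissipative then so is $S_\tau$, and the last assertion of Theorem
\ref{th:semi} follows from that of Theorem \ref{th:main}. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Co78} C. Conley, {\em Isolated Invariant Sets and the Morse Index},
CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{Hi99} M. W. Hirsch, Chain transitive sets for smooth strongly
monotone dynamical systems, {\em Dynam. Contin. Discrete Impuls. Systems}
{\bf 5} (1999), 529--543; arXiv:1204.1703, whose numbering we follow.

\bibitem{JY96} J. Jiang and S. Yu, Stable cycles for attractors of strongly
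monotone discrete-time dynamical systems, {\em J. Math. Anal. Appl.}
{\bf 202} (1996), 349--362.

\bibitem{Mi94} J. Mierczy\'nski, P-arcs in strongly monotone discrete-time
dynamical systems, {\em Differential Integral Equations} {\bf 7} (1994),
1473--1494.

\bibitem{Pl72} V. A. Pliss, On a conjecture of Smale, {\em Differ. Uravn.}
{\bf 8} (1972), 268--282.

\bibitem{PT91} P. \Pol\ and I. \Ter, Convergence to cycles as a typical
asymptotic behavior in smooth strongly monotone discrete-time dynamical
systems, {\em Arch. Rational Mech. Anal.} {\bf 116} (1992), 339--360.

\bibitem{PT93} P. \Pol\ and I. \Ter, Exponential separation and invariant
bundles for maps in ordered Banach spaces with applications to parabolic
equations, {\em J. Dynam. Differential Equations} {\bf 5} (1993), 279--303.

\bibitem{Ru79} D. Ruelle, Analyticity properties of the characteristic
exponents of random matrix products, {\em Adv. Math.} {\bf 32} (1979),
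68--80.

\bibitem{ST91} H. L. Smith and H. R. Thieme, Convergence for strongly
order-preserving semiflows, {\em SIAM J. Math. Anal.} {\bf 22} (1991),
1081--1101.

\bibitem{Te94} I. \Ter, Dynamics of $C^1$ smooth strongly monotone
discrete-time dynamical systems, preprint, Comenius University, Bratislava,
1994.

\bibitem{WY20} Y. Wang and J. Yao, Dynamics alternatives and generic
convergence for $C^1$-smooth strongly monotone discrete dynamical systems,
{\em J. Differential Equations} {\bf 269} (2020), 9804--9818.

\bibitem{WY21} Y. Wang and J. Yao, Sharpened dynamics alternative and its
$C^1$-robustness for strongly monotone discrete dynamical systems,
arXiv:2109.10487.

\end{thebibliography}}

\end{document}
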